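\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\st}{{\mathbf{s}}}
\newcommand{\bp}{{\mathbf{p}}}
\newcommand{\bq}{{\mathbf{q}}}
\newcommand{\br}{{\mathbf{r}}}
\newcommand{\defi}{{\mathsf{def}}}
\newcommand{\E}{{\mathbb{E}}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title{Only Square-Root Minorities Are Sure to Survive\\ in Social Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agents who copy their neighbors end up agreeing, unless the network lets a group of dissenters support one another. We ask how many dissenters every network of $n$ agents can shelter under the majority dynamics. Our agents are slightly stubborn: each one changes her preference only when, among her neighbors, opponents outnumber supporters by more than $c$. A profile in which nobody wants to change is {\em $c$-stable}.

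For every constant $c\geq 2$, the answer is $\Theta(\sqrt n)$. Every graph has a $c$-stable profile, computable in polynomial time, whose minority has size $\Omega(\sqrt{cn})$. On the other hand, there are graphs in which the minority of every $c$-stable profile has size $O(c^6\sqrt n)$.

The same bounds hold for agents who want to disagree with their neighbors. Hence the bisection conjecture of Bollob\'as and Scott fails with every additive constant, and even with an additive error of order $n^{1/12}$. It becomes true if the two sides are only required to have size $\Omega(\sqrt n)$. We also prove that beating $\sqrt n$ by a polynomial factor is NP-hard, even in graphs that have a perfectly stable bisection.
\end{abstract}

\section{Introduction}
When two technologies compete in a community, one would like to predict which of them prevails and whether the other keeps a sizeable following. Both depend on who imitates whom. A standard model is the {\em majority dynamics}, in which the agents are the nodes of a graph and, one at a time, adopt the preference held by most of their neighbors.

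Auletta, Caragiannis, Ferraioli, Galdi and Persiano \cite{ACFGP} took a worst-case view of the first question. They proved that, apart from graphs with no edges and some near-cliques, every graph lets some initial minority reach a stable profile in which it holds at least half of the agents. Their proof rests on bisections of locally minimal width. In such a bisection there is {\em one} side on which nobody has a surplus of more than one opposing neighbor. Nothing is guaranteed about the other side, which may collapse entirely. So the method controls who wins, but not what is left of the losers.

In this paper we address the second question: how large a minority can survive in equilibrium, whatever the network? If agents give in to the slightest imbalance, then a clique shelters nobody. This obstruction is fragile, though. Suppose that an agent switches only when her opposing neighbors outnumber the others by more than $c$, and call the resulting equilibria {\em $c$-stable}. Then every bisection of a clique is $2$-stable. One may hope that a constant amount of stubbornness keeps {\em both} sides of some bisection in place in every graph.

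For agents who prefer to disagree with their neighbors, this hope is a well-known conjecture. A maximum cut gives every node at least half of its neighbors on the other side, but it can be very unbalanced. In 2002, Bollob\'as and Scott \cite{BS02} conjectured that balance is almost free: every graph should have a bisection in which each node $v$ has at least $(\deg(v)-1)/2$ neighbors on the other side. Ji, Ma, Yan and Yu \cite{JMYY} found graphs that miss this bound by a rounding, and proposed $\lfloor(\deg(v)-1)/2\rfloor$ instead. To our knowledge, it has remained open whether $\deg(v)/2-O(1)$ can always be achieved, for either kind of agents.

We show that it cannot, and we determine how much balance can be achieved. With any constant stubbornness $c\geq 2$, and for both kinds of agents, the largest minority that can be guaranteed has size $\Theta(\sqrt n)$.

\smallskip\noindent\textit{Overview of our contribution.}
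In Section~\ref{sec:lower} (Theorem~\ref{thm:lower}) we compute, in any graph, a $c$-stable profile with a minority of size $\Omega(\sqrt{cn})$. Instead of minimizing the width over bisections, we run a local search along the border between the profiles won by one preference and those won by the other.

Our main result is in Section~\ref{sec:upper} (Theorem~\ref{thm:upper}). We construct graphs in which all but $O(c^6\sqrt n)$ agents agree in {\em every} $c$-stable profile. On these networks the dynamics ends in near-unanimity from every initial profile and for every order of updates. The graphs are bipartite, so the same bound holds for agents who prefer to disagree. In particular, the conjecture of Bollob\'as and Scott fails by a polynomial margin (Corollary~\ref{cor:bs}).

The main obstacle is that a profile that splits every neighborhood almost evenly is automatically $c$-stable. We exclude such profiles by parity. Groups of odd size cannot be split evenly, and an agent who watches about $c^2$ of them often sees an imbalance larger than $c$. The reaction of these agents makes at least one group unanimous. It also leaves every group either unanimous or almost tied, with nothing in between. This gap allows a binary tree of gadgets to produce a fixed group that is always unanimous, and everybody else copies that group.

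In Section~\ref{sec:hard} (Theorem~\ref{thm:hard}) we show that our algorithm is essentially optimal as an approximation algorithm. It is NP-hard to tell graphs with a perfectly stable bisection from graphs in which no minority larger than $n^{1/2+\varepsilon}$ survives. We also give a short separate argument that closes the gap left in \cite{ACFGP}: deciding whether a minority of $\alpha n$ agents can take over is NP-hard for every $0<\alpha<1/2$.

\smallskip\noindent\textit{Related work.}
The ability of small groups to control a network under majority rules is surveyed by Peleg \cite{Peleg}; see also Berger \cite{Berger}. Random initial preferences are studied in \cite{MNT,TT}. Stubbornness arises in discrete preference games \cite{FGV,CKO}, where an agent pays $\beta<1$ for contradicting her private belief and $1-\beta$ for each disagreeing neighbor. Every equilibrium of such a game is $c$-stable for $c=\lfloor\beta/(1-\beta)\rfloor$, so Theorem~\ref{thm:upper} applies to it regardless of the beliefs.

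In graph theory, stable profiles that are not unanimous are called friendly, internal or satisfactory partitions; see \cite{BL,BNP,LZ} for regular graphs and \cite{FKNSS} for random graphs. A theorem of Stiebitz \cite{Stiebitz} yields a $2$-stable profile with a non-empty minority, but gives no bound on its size in terms of $n$. Bazgan, Tuza and Vanderpooten \cite{BTV} proved that deciding the existence of a stable bisection is NP-complete. The best general bound we know for bisections in terms of individual degrees is due to Ma and Wu \cite{MW}. They give each node a $1/4-o(1)$ fraction of its neighbors on its own side or, with another bisection, on the other side.

Some of our ingredients have precedents. Groups of odd size appear in the complete tripartite examples of \cite{JMYY}. That $k$ signs have an imbalance of order $\sqrt k$ on many subsets is the standard lower bound of discrepancy theory (see \cite{Spencer}). A dense core of about $\sqrt n$ nodes controlling many followers is familiar from the study of monopolies \cite{Peleg}. Finally, the search in Section~\ref{sec:lower} is a discrete form of the mountain pass principle \cite{AR}.

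\smallskip\noindent\textit{Preliminaries.}
The network is a simple undirected graph $G=(V,E)$ with $n$ nodes, and $N(v)$ is the neighborhood of $v$. A {\em profile} is a vector $\st\in\{-1,+1\}^V$, and $\st^v$ is obtained from it by switching $v$. For $X\subseteq V$ we write $\st(X)=\sum_{v\in X}\st(v)$. The {\em minority} of $\st$ is the smaller of its two sides (either one, in case of a tie). A profile is a {\em bisection} if its minority has size $\lfloor n/2\rfloor$.

The {\em pressure} on $v$ is $\st(N(v))$. Following \cite{ACFGP}, the {\em width} $W(\st)$ is the number of edges whose endpoints disagree, and the {\em deficiency} of $v$ is
$$\defi_\st(v)=\st(v)\cdot\st(N(v)).$$
This is the number of neighbors who agree with $v$ minus the number who disagree. Thus
\begin{equation}\label{eq:flip}
W(\st^v)=W(\st)+\defi_\st(v).
\end{equation}

Let $c\geq0$ be an integer. A profile is {\em $c$-stable} if $\defi_\st(v)\geq-c$ for all $v$, and {\em $c$-antistable} if $\defi_\st(v)\leq c$ for all $v$. Equivalently, each node $v$ has at least $(\deg(v)-c)/2$ neighbors on its own side (respectively, on the other side). The {\em stable} profiles of the majority dynamics are the $0$-stable ones. The conjecture of \cite{BS02} asks for a $1$-antistable bisection, and its corrected form in \cite{JMYY} asks for a $2$-antistable one.

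\section{Minorities that Survive in Every Graph}\label{sec:lower}
This section is devoted to the following result.

\begin{theorem}\label{thm:lower}
Let $n\geq3$ and $2\leq c\leq n$. Every graph with $n$ nodes has a $c$-stable profile and a $c$-antistable profile whose minorities have size at least $\sqrt{cn}/8$. Both can be computed in polynomial time.
\end{theorem}

The assumption $c\geq2$ is needed, since every $1$-stable profile of an odd clique is unanimous.

We handle the two cases together. Put $\eta=1$ in the stable case and $\eta=-1$ in the antistable case, and let $\Phi=\eta W$. A node $v$ is {\em unhappy} if $\eta\,\defi_\st(v)\leq-(c+1)$, and a profile with no unhappy node is {\em settled}. By \eqref{eq:flip}, switching an unhappy node lowers $\Phi$ by at least $c+1$.

Fix an ordering of the nodes. Let $D(\st)$ be the settled profile reached from $\st$ by repeatedly switching the first unhappy node. It is computable in polynomial time, and $D(-\st)=-D(\st)$. If our algorithm ever computes a profile $D(\st)$ with two sides of equal size, it outputs that profile and we are done. We assume that this never happens, and call the majority preference in $D(\st)$ the {\em outcome} of $\st$.

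\begin{lemma}\label{lem:pass}
We can compute in polynomial time two profiles $\bp$ and $\bq$ that differ in one node and have opposite outcomes, such that $\bp$ is settled and $\Phi(\bp)\geq\Phi(\bq)$.
\end{lemma}
\begin{proof}
Call two profiles a {\em border pair} if they differ in one node and have opposite outcomes. Since $\st$ and $-\st$ have opposite outcomes, we find a border pair by switching the nodes of any profile one at a time.

Let $\bp$ and $\bq=\bp^w$ be a border pair, named so that $\Phi(\bp)\geq\Phi(\bq)$. If $\bp$ is settled, we stop. Otherwise, let $v$ be its first unhappy node. Then $D(\bp^v)=D(\bp)$, so $\bp^v$ has the same outcome as $\bp$; in particular, $v\neq w$. Switching $w$ changes the deficiency of $v$ by at most $2$. Hence $\eta\,\defi_\bq(v)\leq-(c+1)+2<0$, and
$$\Phi(\bp^v)<\Phi(\bp),\qquad \Phi(\bq^v)<\Phi(\bq)\leq\Phi(\bp).$$
If $\bq^v$ has the same outcome as $\bq$, we continue with the border pair $\{\bp^v,\bq^v\}$. If not, we continue with the border pair $\{\bq^v,\bq\}$. In both cases the sum of the two values of $\Phi$ decreases. This sum is an integer of absolute value at most $2|E|$, so the search stops after polynomially many steps.
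\end{proof}

Next we show that settled profiles with small minorities have nearly the same width.

\begin{lemma}\label{lem:width}
If $\bp$ and $\br$ are settled and their minorities have size at most $m$, then $|W(\bp)-W(\br)|\leq2m(2m+c)$.
\end{lemma}
\begin{proof}
An edge that is cut by exactly one of the two profiles has an endpoint in the symmetric difference of their minorities. This set has at most $2m$ nodes, so it suffices to show that each such node $v$ has degree at most $2m+c$.

If $\eta=1$, consider the profile in which $v$ belongs to the minority. There, at most $m$ neighbors agree with $v$, and so at most $m+c$ disagree. If $\eta=-1$, consider the other profile. There, at most $m$ neighbors disagree with $v$, and so at most $m+c$ agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\bp$ and $\bq$ from Lemma~\ref{lem:pass} and let $\br=D(\bq)$. We output whichever of $\bp$ and $\br$ has the larger minority. Let $m$ be the size of that minority.

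The profiles $\bp=D(\bp)$ and $\br$ have opposite majority preferences, so they differ on at least $n-2m$ nodes. Thus at least $n-2m-1$ switches lead from $\bq$ to $\br$. By Lemmas~\ref{lem:pass} and~\ref{lem:width},
$$(c+1)(n-2m-1)\leq\Phi(\bq)-\Phi(\br)\leq\Phi(\bp)-\Phi(\br)\leq2m(2m+c).$$
Suppose that $m<\sqrt{cn}/8$, and hence $m<n/8$. Then the right-hand side is less than $cn/16+cn/4=5cn/16$, while the left-hand side is more than $c(3n/4-1)\geq5cn/12$. This is a contradiction.
\end{proof}

\section{Graphs in which No Larger Minority Survives}\label{sec:upper}
We now state our main theorem.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C\geq1$ with the following property. For all positive integers $c$ and $n$, there is a bipartite graph with $n$ nodes in which every $c$-stable profile and every $c$-antistable profile has a minority of size at most $Cc^6\sqrt n$.
\end{theorem}

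For $c=\lfloor(\sqrt n/(3C))^{1/6}\rfloor$ the bound is at most $n/3$, and we obtain the following.

\begin{cor}\label{cor:bs}
There is a constant $\gamma>0$ such that, for all large $n$, some graph with $n$ nodes has the following property. In every bisection, some node $v$ has fewer than $\deg(v)/2-\gamma n^{1/12}$ neighbors on the other side, and some node $u$ has fewer than $\deg(u)/2-\gamma n^{1/12}$ neighbors on its own side.
\end{cor}

Throughout this section $c\geq1$ is fixed and $\st$ is a $c$-stable profile. We use stability only in the following form: {\em if the pressure on a node exceeds $c$ in absolute value, then its preference is the sign of the pressure.}

\subsection{Classes and Anchors}
Our graphs are built from disjoint independent sets that we call {\em classes}. To {\em join} two sets of nodes means to add all the edges between them.

\begin{definition}
A class $X$ is {\em unanimous} if $|\st(X)|=|X|$, and {\em neutral} if $|\st(X)|\leq2c$. It is {\em clean} if it is unanimous or neutral.
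\end{definition}

An {\em anchor} of $X$ is a class that is joined to $X$ and has no other edges. If $X$ has an anchor and $v\in X$, the {\em external pressure} $e(v)$ is the sum of the preferences of the neighbors of $v$ outside the anchor.

\begin{lemma}\label{lem:anchor}
Let $X$ have an anchor of size $b$, and let $\sigma\in\{-1,+1\}$.
\begin{enumerate}
\item[(a)] If $\sigma e(v)>b+c$ for all $v\in X$, then $X$ is unanimous.
\item[(b)] If $\sigma\st(X)>2c$ and $\sigma e(v)>c-b$ for all $v\in X$, then $X$ is unanimous.
\item[(c)] If $|e(v)|<b-c$ for all $v\in X$, then $X$ is clean.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the anchor changes the pressure by at most $b$. In (b), every node of the anchor has preference $\sigma$, so the anchor contributes $\sigma b$. In both cases $\sigma\st(N(v))>c$, and hence $\st(v)=\sigma$, for every $v\in X$. For (c), if $X$ is not neutral we apply (b) with $\sigma$ equal to the sign of $\st(X)$.
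\end{proof}

\subsection{The Selector}
Our first gadget turns many clean classes, one of which is unanimous, into a single class that is unanimous.

\begin{definition}
Let $h\geq1$ and $M>5c$ be integers. The {\em selector} $T(h,M)$ has one class for each vertex of a complete binary tree with levels $0,\ldots,h$, and each class is joined to its parent. The root class has $3M$ nodes. At level $j\geq1$, a left child has $3^{j+1}M$ nodes and a right child has $3^{j+2}M$ nodes. Each class at a level $j<h$ has an anchor of size $4\cdot3^jM$.

A selector is {\em properly attached} to a larger graph if additional edges touch it only at the leaf classes and at the root class, and each node of the root class has at most $3M$ additional neighbors.
\end{definition}

The selector has at most $\sum_{j\leq h}2^j\cdot13\cdot3^jM\leq16\cdot6^hM$ nodes. With $F=3^{h+1}M$, every leaf class has size $F$ or $3F$, and its parent has size at most $F$.

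\begin{lemma}\label{lem:selector}
Suppose that all leaf classes of a properly attached selector are clean and at least one is unanimous. Then the root class is unanimous.
\end{lemma}
\begin{proof}
Consider a class $X$ at level $j<h$ whose two children are clean, and put $u=3^jM>5c$. The children have sizes $9u$ and $27u$, and the anchor has size $4u$. Apart from these three classes, a node of $X$ has at most $3u$ neighbors.

If both children are neutral, then $|e(v)|\leq3u+4c<4u-c$ for all $v\in X$. So $X$ is clean by Lemma~\ref{lem:anchor}(c).

Otherwise, one or both children are unanimous, and the sum of the preferences in the two children has absolute value at least $9u-2c$. If $\sigma$ is the sign of this sum, then $\sigma e(v)\geq6u-2c>4u+c$ for all $v\in X$. So $X$ is unanimous by Lemma~\ref{lem:anchor}(a).

By induction from the leaves, all classes of the tree are clean, and all ancestors of a unanimous leaf are unanimous.
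\end{proof}

\subsection{Breaking the Tie}
We now force the leaves of a selector to satisfy the hypothesis of Lemma~\ref{lem:selector}. To this end we add nodes that watch random-like subsets of the leaves. The next lemma keeps the number of different subsets polynomial.

A {\em threshold event} is a family of the form $\{J\subseteq[k]:\sum_{i\in J}a_i>\theta\}$, where $a_1,\ldots,a_k,\theta$ are real numbers. Weak or reversed inequalities define the same families. The intersection of a threshold event with $\{i\in J\}$ is again a threshold event: add a large constant to both $a_i$ and $\theta$. So is its intersection with $\{i\notin J\}$: subtract a large constant from $a_i$.

\begin{lemma}\label{lem:sample}
Let $k\geq2$ and let $1/\delta$ be a positive integer. There is a list of $K=k^2/\delta^2$ subsets of $[k]$ in which the frequency of every threshold event is within $\delta$ of its probability for a uniformly random subset.
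\end{lemma}
\begin{proof}
There are at most $2^{k^2}$ threshold events (see, e.g., \cite{Muroga}). Choose the $K$ subsets independently and uniformly. By Hoeffding's inequality and a union bound, the list fails with probability at most $2^{k^2}\cdot2\exp(-2k^2)<1$.
\end{proof}

Let $r$ be the power of two with $128c\leq r<256c$. Set $k=r^2=2^h$ and $\delta=1/(1200r)$, and fix a list of $K$ subsets as in Lemma~\ref{lem:sample}.

\begin{definition}
Let $M>5c$ be {\em odd}, let $F=3^{h+1}M$, and let $t$ be the least multiple of $K$ with $t\geq F$. The {\em core} $H(M)$ consists of the selector $T(h,M)$, with leaf classes $X_1,\ldots,X_k$, and of the following nodes:
\begin{enumerate}
\item an anchor of size $3t$ for each leaf class;
\item a set $Y$ of $400rt$ {\em tests}. Each test $w$ is given a set $J_w$ from the list, every entry being used equally often, and is joined to $X_i$ for all $i\in J_w$;
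\item a class $X_0$ of $4kF$ nodes, joined to $Y$.
\end{enumerate}
A core is {\em properly attached} to a larger graph if additional edges touch it only at the root class, and each node of that class has at most $3M$ additional neighbors.
\end{definition}

The core is bipartite. Indeed, the levels of the tree alternate between the two sides, each anchor lies opposite to its class, $Y$ lies opposite to the leaves, and $X_0$ lies with the leaves. Moreover, $t<F+K$, $kF=3\cdot6^hM$, $6^h=r^{\log_236}$ and $kK=O(r^8)$. Hence the number of nodes of the core is
\begin{equation}\label{eq:size}
O(kF+kK)=O(c^{5.2}M+c^8).
\end{equation}

\begin{prop}\label{prop:core}
The root class of a properly attached core is unanimous in every $c$-stable profile.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:selector}, it suffices to show that $X_1,\ldots,X_k$ are clean and that one of them is unanimous. The external pressure on a node of a leaf class comes from $Y$ and from the parent class. The parent contributes at most $F\leq t$ in absolute value. Note also that $t\geq F>5c$.

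Suppose first that $|\st(Y)|>c$, and let $\sigma$ be the sign of $\st(Y)$. Then all nodes of $X_0$ have preference $\sigma$. The leaf classes have at most $3kF$ nodes in total and $4kF-3kF>c$, so all tests have preference $\sigma$ too. Each leaf class is joined to at least $(1/2-\delta)|Y|\geq100t$ tests. Thus its nodes have $\sigma e(v)\geq99t>3t+c$, and it is unanimous by Lemma~\ref{lem:anchor}(a).

From now on, assume that $|\st(Y)|\leq c$. Write $z_i=\st(X_i)$ for $0\leq i\leq k$. Pick a test $w$ uniformly at random, and let $\Pr$ and $\E$ refer to this choice. Put $J=J_w$ and $y=\st(w)$. The pressure on $w$ is
$$Z=z_0+\sum_{i\in J}z_i,$$
and $y$ is the sign of $Z$ whenever $|Z|>c$. For $i\in[k]$, let $\chi_i=1$ if $i\in J$ and $\chi_i=-1$ otherwise, and let $g_i=\E[\chi_iy]$. The tests contribute $|Y|\,\E[(1+\chi_i)y]/2=\st(Y)/2+200rt\,g_i$ to the pressure on a node of $X_i$. Therefore
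\begin{equation}\label{eq:ext}
|e(v)-200rt\,g_i|\leq t+c/2\qquad\text{for all }v\in X_i.
\end{equation}

\smallskip\noindent{\em Every leaf class is clean.}
Suppose that $X_i$ is not neutral. By negating $\st$ if necessary, we may assume that $z_i>2c$. We always have $2\cdot\mathbf{1}[Z>c]-1\leq y\leq2\cdot\mathbf{1}[Z\geq-c]-1$. Using the lower bound when $i\in J$ and the upper bound when $i\notin J$, we get
$$g_i\geq2\Pr[i\in J,\ Z>c]-2\Pr[i\notin J,\ Z\geq-c]-\Pr[i\in J]+\Pr[i\notin J].$$
Since $z_i>2c$, the injective map $J\mapsto J\cup\{i\}$ sends the second event into the first. So the right-hand side would be non-negative if $J$ were a uniformly random subset of $[k]$. All four events are threshold events, and hence $g_i\geq-6\delta=-1/(200r)$. By \eqref{eq:ext}, every $v\in X_i$ has $e(v)\geq-2t-c/2>c-3t$. Then $X_i$ is unanimous by Lemma~\ref{lem:anchor}(b).

\smallskip\noindent{\em Some leaf class is unanimous.}
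Put $a=z_0+\frac12\sum_{i=1}^kz_i$, so that $Z=a+\frac12\sum_{i=1}^k\chi_iz_i$, and let
$$\rho=\Big(a^2+\frac14\sum_{i=1}^kz_i^2\Big)^{1/2}.$$
The leaf classes have odd size, so $z_1,\ldots,z_k$ are odd. This gives $\rho\geq r/2\geq64c$.

For a uniformly random subset $J$, the second moment of $Z$ is $\rho^2$ and its fourth moment is at most $3\rho^4$. By the Paley--Zygmund inequality, $|Z|\geq\rho/2$ then has probability at least $(3/4)^2/3=3/16$. This event is a disjoint union of two threshold events. So, for a random test, its probability is at least $3/16-2\delta\geq1/8$, and $\E|Z|\geq\rho/16$. Since $yZ\geq|Z|-2c$ always holds,
$$\E[yZ]\geq\rho/16-2c\geq\rho/32.$$
On the other hand, by the Cauchy--Schwarz inequality,
$$\E[yZ]=a\,\E[y]+\sum_{i=1}^k\frac{z_i}{2}\,g_i\leq\rho\Big(\E[y]^2+\sum_{i=1}^kg_i^2\Big)^{1/2}.$$
As $|\E[y]|\leq c/|Y|\leq1/400$, it follows that $\sum_ig_i^2\geq32^{-2}-400^{-2}>40^{-2}$. Hence $|g_i|\geq1/(40r)$ for some $i$. Let $\sigma$ be the sign of this $g_i$. By \eqref{eq:ext}, every $v\in X_i$ has $\sigma e(v)\geq4t-c/2>3t+c$. So $X_i$ is unanimous by Lemma~\ref{lem:anchor}(a).
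\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
We may assume that $c\leq n^{1/12}$, as otherwise the claimed bound exceeds $n$. Let $M$ be the least odd integer larger than $5\sqrt{cn}$. Then $M>5c$. By \eqref{eq:size}, the core $H(M)$ has $n_0\leq Cc^6\sqrt n$ nodes, for an absolute constant $C\geq1$. If $n_0\geq n$, there is again nothing to prove.

Otherwise, we add $n-n_0$ {\em followers}. Each follower is adjacent to $c+1$ nodes of the root class, and these nodes are used in cyclic order. A node of the root class thus gets at most $\lceil(c+1)n/(3M)\rceil\leq3M$ followers. The resulting graph has $n$ nodes, is bipartite, and contains a properly attached core.

In a $c$-stable profile, the root class is unanimous by Proposition~\ref{prop:core}. Every follower is then under a pressure of absolute value $c+1$, and so agrees with the root class. Hence the minority has size at most $n_0$.

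Now consider a $c$-antistable profile. Switching all nodes on one side of the bipartition negates every deficiency, and so produces a $c$-stable profile, in which all followers agree. The followers lie on the same side of the bipartition, so they also agree in the original profile. Again the minority has size at most $n_0$. \qed

\section{Hardness for Larger Minorities}\label{sec:hard}
For constant $c\geq2$, Theorem~\ref{thm:lower} approximates the largest minority of a $c$-stable profile within a factor $O(\sqrt n)$. We show that the exponent cannot be improved unless P $=$ NP.

\begin{theorem}\label{thm:hard}
For every fixed integer $c\geq1$ and every $\varepsilon>0$, it is NP-hard to distinguish between the following two cases for a graph with $n$ nodes:
\begin{enumerate}
\item[(i)] the graph has a $0$-stable bisection and a $0$-antistable bisection;
\item[(ii)] every $c$-stable or $c$-antistable profile has a minority of size at most $n^{1/2+\varepsilon}$.
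\end{enumerate}
\end{theorem}

We reduce from the problem of solving a system of equations of the form $x_1+x_2+x_3+x_4=0$ over $\{-1,+1\}$, where a variable may be repeated in an equation. This is 2-in-4 SAT, which is NP-complete by Schaefer's theorem \cite{Schaefer}. We first add a copy of the system on fresh variables. The two copies can be solved with opposite values, so a solvable system now has a solution that sums to zero. By repeating equations, we also assume that there are $2^\ell\geq2$ of them.

Let $M>5c$ be a multiple of $2c+2$, to be chosen below. Put $F=3^{\ell+1}M$ and $M'=2^{\ell+1}F+1$. The graph consists of the following parts.
\begin{itemize}
\item A selector $T(\ell,M)$, whose leaves correspond to the equations. Each leaf class has an anchor of size $2F$.
\item A copy of the core $H(M')$ for each variable. If a variable occurs $\mu$ times in an equation, the leaf of that equation is joined to $2\mu F$ nodes of the root class of the core of that variable.
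\item Followers. The root class of $T(\ell,M)$ is split into blocks of $2c+2$ nodes, and each block is joined to its own class of $2M$ followers.
\end{itemize}
The root class of a core has $3M'\geq8F$ nodes, and each of them receives at most $2^\ell\cdot3F\leq3M'$ new neighbors. So the construction is well defined, and all cores, as well as $T(\ell,M)$, are properly attached. The graph is bipartite, with the root classes of all cores on the same side.

There are $3M^2/(c+1)$ followers, so $M\leq\sqrt{(c+1)n}$. The number of other nodes is at most $PM$, where $P$ is polynomial in the size of the system and does not depend on $M$. We take the least admissible $M$ with $M\geq(P\sqrt{c+1})^{1/\varepsilon}$. Since $n\geq M$, this gives $PM\leq n^{1/2+\varepsilon}$. The list of Lemma~\ref{lem:sample} depends only on the constant $c$, so the graph is built in polynomial time. The next two lemmas prove Theorem~\ref{thm:hard}.

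\begin{lemma}
If the system has a solution, then (i) holds.
\end{lemma}
\begin{proof}
Take a solution that sums to zero, and give all nodes of each core the value of its variable. Split every other class evenly, doing so block by block in the root class of $T(\ell,M)$. This is possible because $M$ is even.

Since the equations hold, every node outside the cores is under zero pressure. The neighbors of a core node that lie outside its core cancel out, and its other neighbors agree with it. So the profile is $0$-stable. Furthermore, the preferences sum to zero on each side of the bipartition. Hence the profile is a bisection, and switching one side of the bipartition gives a $0$-antistable bisection.
\end{proof}

\begin{lemma}
If the system has no solution, then (ii) holds.
\end{lemma}
\begin{proof}
Consider a $c$-stable profile. By Proposition~\ref{prop:core}, the root class of each core is unanimous, and thus assigns a value to its variable. The pressure of the cores on the leaf of an equation is $2F$ times the left-hand side of that equation.

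If the equation holds, the nodes of its leaf have $|e(v)|\leq F<2F-c$, and the leaf is clean by Lemma~\ref{lem:anchor}(c). If it fails, its left-hand side has absolute value at least $2$. With $\sigma$ the sign of the left-hand side, the nodes of the leaf have $\sigma e(v)\geq3F>2F+c$, and the leaf is unanimous by Lemma~\ref{lem:anchor}(a).

Some equation fails, so the root class of $T(\ell,M)$ is unanimous by Lemma~\ref{lem:selector}, and all followers agree. As in the proof of Theorem~\ref{thm:upper}, the followers also agree in every $c$-antistable profile. In both cases the minority has size at most $PM\leq n^{1/2+\varepsilon}$.
\end{proof}

\noindent\emph{Checking whether a large minority can take over.}
Auletta et al.\ \cite{ACFGP} proved that it is NP-hard to decide whether a minority of slightly fewer than $n/4$ agents can take over, and asked about sizes between $n/4$ and $n/2$. A padding argument, independent of the rest of the paper, settles this. Here we use the original dynamics, in which one node of negative deficiency switches at each step.

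\begin{prop}
For every rational $0<\alpha<1/2$, it is NP-hard to decide whether some profile with at most $\alpha n$ agents preferring $+1$ can reach a stable profile with at least $n/2$ agents preferring $+1$.
\end{prop}
\begin{proof}
Let $(\Gamma,\kappa)$ be an instance of Vertex Cover with no isolated nodes, and let $\tau$ be the size of a minimum cover. Attach $\deg_\Gamma(v)-1$ pendant nodes to each node $v$, and let $g$ be the resulting number of nodes. Choose an even $n=O(g+\kappa)$ such that $\alpha n$ is an integer larger than $\kappa$ and $f=n/2-\alpha n-g+\kappa$ is positive. Add a star with $f$ leaves, and then isolated nodes up to a total of $n$. Note that $g+f+1\leq n/2$.

Suppose that $\tau\leq\kappa$. Give preference $+1$ to a minimum cover, to the center of the star, and to $n/2-g-f-1$ isolated nodes. These are $\alpha n+\tau-\kappa\leq\alpha n$ agents. The other nodes of $\Gamma$ can now switch, followed by the pendant nodes and the leaves of the star. The result is stable and has $n/2$ agents preferring $+1$.

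Conversely, consider a successful sequence of updates. Call a node {\em converted} if it starts with $-1$ and later prefers $+1$. No isolated node is converted, and at most $f$ nodes of the star are. For an edge $uv$ of $\Gamma$, it is impossible that $u$, $v$ and all their pendant nodes are converted. Indeed, the first of $u,v$ to switch, say $u$, would have at least $\deg_\Gamma(u)$ of its $2\deg_\Gamma(u)-1$ neighbors at $-1$. So at most $g-\tau$ of the first $g$ nodes are converted. Hence $n/2\leq\alpha n+f+g-\tau$, that is, $\tau\leq\kappa$.
\end{proof}

\section{Conclusions and Open Problems}
We have determined, up to a constant factor, the largest minority that every network can keep in equilibrium when the stubbornness is a constant $c\geq2$. Its size is $\Theta(\sqrt n)$, whether the agents seek agreement or disagreement. Such a minority can be found efficiently, and finding a polynomially larger one is NP-hard even when a stable bisection exists.

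Our bounds do not match in their dependence on $c$, which lies between $c^{1/2}$ and $c^6$. A related problem is to find the least additive error for which the conjecture of Bollob\'as and Scott holds. It is $\Omega(n^{1/12})$ by Corollary~\ref{cor:bs}, and $O(\sqrt n)$ by Spencer's discrepancy theorem \cite{Spencer}.

Our construction leaves two relaxations of the conjecture open. It does not apply when the stubbornness of each agent is a small constant fraction of her degree, so the fraction $1/4-o(1)$ of Ma and Wu \cite{MW} might still be improved to $1/2-o(1)$. It also uses very unequal degrees, and we do not know whether a constant error suffices for bisections of regular graphs.

\end{document}
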